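\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{color}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ms}{{\sf ms}}
\newcommand{\Comp}{{\rm Comp}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Br}{{\rm Bar}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\limi}{\varliminf}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}
\newcommand{\step}[1]{\par\smallskip\noindent{\color{blue}\textsc{Step #1.}}}

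\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{One test plan for all Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev space, master test plan, rearrangement-invariant norm}
\subjclass[2020]{46E36, 53C23, 46E30}

\begin{document}
\allowdisplaybreaks
\begin{abstract}
We show that every metric measure space carries one test plan which, for
all \(p\in[1,\infty]\) at once, recognises the \(p\)-Sobolev functions and
determines their minimal weak upper gradients. The same plan recognises
\(\rm BV\) functions. We then find the limit of this phenomenon. Under a
density condition met by all Lebesgue and Lorentz norms, an analytic family
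of rearrangement-invariant norms has a common master test plan on every
space if and only if it is a countable union of chains with uniform
embedding constants. In particular, the two-parameter Lorentz scale has
none. Without the density condition, even a single norm may have no master
test plan.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\noindent
On a metric measure space \((\X,\sfd,\mm)\), a Sobolev function \(f\) can be
recognised from its behaviour on curves. One asks for \(G\in L^p(\mm)\) such that
\begin{equation}\tag{\(\star\)}\label{eq:ug}
\big|f(\gamma_1)-f(\gamma_0)\big|\leq\int_0^1G(\gamma_t)\,|\dot\gamma_t|\,\d t
\end{equation}
holds outside an exceptional family of absolutely continuous curves. For
N.\ Shanmugalingam \cite{Sha00}, the exceptional families are those of zero
\(p\)-modulus. For L.\ Ambrosio, N.\ Gigli, and G.\ Savar\'e
\cite{AGS13,AGS14}, they are those negligible for every
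\textbf{\(q\)-test plan}, that is, for every probability measure on curves
with bounded compression and \(q\)-integrable speed, where \(1/p+1/q=1\).
When \(1<p<\infty\), both choices lead to the space \(W^{1,p}(\X)\) of
J.\ Cheeger \cite{Che99} and to the same \textbf{minimal \(p\)-weak upper
gradient} \(|Df|_p\); see \cite{AGS13}.
\medskip

E.\ Pasqualetto \cite{Pas22} discovered that, for fixed \(p\in(1,\infty)\),
one \(q\)-test plan suffices to compute \(|Df|_p\) for all
\(f\in W^{1,p}(\X)\), and called it a \textbf{master test plan}. The first
version of that paper assumes that \(W^{1,p}(\X)\) is separable (see also
\cite{PasShort}), and the published version removes this assumption.
N.\ Gigli and F.\ Nobili \cite[Theorem A.2]{GN22} then found a \(q\)-test
plan which also decides whether a function is Sobolev. F.\ Nobili,
E.\ Pasqualetto, and T.\ Schultz \cite{NPS22} obtained analogous results
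for \(\rm BV\) functions, and treated \(W^{1,1}\) on \({\sf RCD}(K,N)\) spaces.

On general spaces, all these constructions fix the exponent first. There is
a reason for this: \(|Df|_p\) may depend on \(p\) \cite{DMS15}, and
therefore, as observed in \cite{Pas22}, master test plans cannot always be
concentrated on equi-Lipschitz curves. Nor can one add up the plans
belonging to uncountably many exponents.
\medskip

Our first result, Theorem \ref{thm:main}, is that the plan can nevertheless
be chosen before the exponent. On every metric measure space there is a
\(1\)-test plan \(\ppi\) such that, for \emph{every} \(p\in[1,\infty]\) and
\(f\in L^p(\mm)\),
\[
\big\||Df|_p\big\|_{L^p(\mm)}=\inf\Big\{\|G\|_{L^p(\mm)}\;\Big|\;
\eqref{eq:ug}\text{ holds for }\ppi\text{-a.e.\ }\gamma\Big\},
\]
the infimum being finite exactly when \(f\in W^{1,p}(\X)\). Thus the
exceptional curves no longer depend on \(p\), which enters only through the
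norm of \(G\). The plan also determines \(|Df|_p\) pointwise and the total
variation of \(\rm BV\) functions. For each \(p\), a master \(q\)-test plan
in the sense of \cite{Pas22,GN22} is obtained by multiplying \(\ppi\) by a
density. The proof goes as follows.
\begin{itemize}
\item[\(\rm a)\)] The integrated form of \eqref{eq:ug} sees a plan only
through its \textbf{boundary} and its \textbf{barycenter}, two elements of
the separable space \(L^1(\mm)\). That countably many plans should be
selected by density is an idea of \cite{GN22,NPS22}, where the narrow
topology is used.
\item[\(\rm b)\)] We select pairs made of an exponent and a plan, in such a
way that every pair is approximated \emph{from the side of smaller \(p\)}.
Countably many pairs suffice, for the same reason that subsets of the
Sorgenfrey line are separable.
\item[\(\rm c)\)] The selected plans are added up as in \cite{Pas22}. Given
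\(p\), the curves of the sum which are too singular for \(p\) do no harm,
because an arbitrarily small change of \(G\) in \(L^p(\mm)\) makes the
right-hand side of \eqref{eq:ug} infinite on them.
\end{itemize}

Sobolev spaces on metric spaces have also been built on Lorentz norms and on
general function lattices \cite{CM12,Maly}. It is thus natural to ask for a
plan that serves \emph{all} rearrangement-invariant norms. In the last
section we show that there is none in general, and we determine which
families of norms can be served. Call a norm \(E\) \textbf{regular} if
bounded functions are dense in \(E\) or in its associate space. By Theorem
\ref{thm:dichotomy}, an analytic family of regular norms has a common master
test plan on every space if and only if it is a countable union of
\textbf{uniform chains}, namely of families in which any two norms are
comparable with a fixed constant. So the Lorentz spaces \(L^{p,r}\) have a
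common plan when \(r\) is fixed, but not when both indices vary (Corollary
\ref{cor:Lorentz}). Regularity cannot be dropped: Theorem \ref{thm:single}
exhibits one norm with no master test plan at all. The counterexamples are
compact geodesic spaces. On them, every measure on curves fails already at
the task considered in \cite{Pas22}, that of computing the gradient of a
function known to be Sobolev.

\section{Preliminaries}
\subsection{Test plans and weak upper gradients}
A \textbf{metric measure space} \((\X,\sfd,\mm)\) is a complete separable
metric space with a non-zero Borel measure that is finite on bounded sets.
We write \(\e_t(\gamma)=\e(\gamma,t)\coloneqq\gamma_t\) for
\(\gamma\in C([0,1],\X)\). If \(\gamma\) is absolutely continuous, then
\(\ms(\gamma,t)\coloneqq|\dot\gamma_t|\) is its metric speed, and we put
\(\int_\gamma G\coloneqq\int_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\) for
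\(G\colon\X\to[0,+\infty]\) Borel, with \(0\cdot\infty=0\). A \textbf{plan}
is a Borel probability measure \(\ppi\) on \(C([0,1],\X)\) concentrated on
absolutely continuous curves. We set
\(\hat\ppi\coloneqq\ppi\otimes\mathcal L^1|_{[0,1]}\). Restrictions of plans
to sets of positive measure are always normalised. Throughout,
\(p,q\in[1,\infty]\) are conjugate exponents.

\begin{definition}[Test plan \cite{AGS13}]
A plan \(\ppi\) is a \textbf{\(q\)-test plan} if \(\ms\in L^q(\hat\ppi)\) and
there is \(C>0\) with \((\e_t)_\#\ppi\leq C\mm\) for all \(t\in[0,1]\). The
least such \(C\) is denoted by \(\Comp(\ppi)\). For \(q=\infty\) we set
\(\Lip(\ppi)\coloneqq\|\ms\|_{L^\infty(\hat\ppi)}\).
\end{definition}

The \textbf{boundary} \(\partial\ppi\in L^1(\mm)\) and the
\textbf{barycenter} \(\Br(\ppi)\in L^1(\mm)\) of a \(1\)-test plan are defined by
\[
\int f\,\partial\ppi\,\d\mm=\int f(\gamma_1)-f(\gamma_0)\,\d\ppi(\gamma),
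\qquad\int G\,\Br(\ppi)\,\d\mm=\int\!\!\!\int_\gamma G\,\d\ppi(\gamma),
\]
for \(f\) bounded Borel and \(G\geq 0\) Borel. Note that
\(|\partial\ppi|\leq\Comp(\ppi)\).

\begin{definition}[Upper gradient along a plan]
Let \(f\colon\X\to\R\) and \(G\colon\X\to[0,+\infty]\) be Borel. We call \(G\) an
\textbf{upper gradient of \(f\) along} a plan \(\ppi\) if \eqref{eq:ug}
holds for \(\ppi\)-a.e.\ \(\gamma\), the right-hand side being allowed to be
infinite. If this is true for every \(q\)-test plan, then \(G\) is a
\textbf{\(p\)-weak upper gradient} of \(f\). The space \(W^{1,p}(\X)\) consists of
those \(f\in L^p(\mm)\) which have a \(p\)-weak upper gradient in \(L^p(\mm)\).
\end{definition}

Along \(1\)-test plans these notions do not depend on the representatives of
\(f\) and \(G\). For \(1<p<\infty\) we recover the space of
\cite{Che99,Sha00,AGS13}; for \(p\in\{1,\infty\}\) the above is the
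definition we adopt. By H\"older's inequality,
\(G\mapsto\int_\gamma G\) is continuous from \(L^p(\mm)\) to \(L^1(\ppi)\) for
every \(q\)-test plan \(\ppi\). Hence the \(p\)-weak upper gradients of
\(f\in W^{1,p}(\X)\) in \(L^p(\mm)\) form a closed set. Its \(\mm\)-a.e.\ least
element, provided by the usual lattice argument (see \cite[Chapter 2]{GP20};
the exponent plays no role in it), is denoted by \(|Df|_p\).

\begin{remark}\label{rmk:derivative}{\rm
In \cite{Pas22} one requires, for a \(q\)-test plan \(\ppi\) and
\(f,G\in L^p(\mm)\) with \(1<p<\infty\), that \(f\circ\gamma\in W^{1,1}(0,1)\) and
\(|(f\circ\gamma)'|\leq G\circ\gamma\,|\dot\gamma|\) for \(\ppi\)-a.e.\ \(\gamma\).
This implies that \(G\) is an upper gradient of \(f\) along \(\ppi\): integrate
between a.e.\ pair of times, and use the continuity of
\(t\mapsto f\circ\e_t\in L^p(\ppi)\) \cite[Proposition 2.1.4]{GP20}.
\fr}\end{remark}

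The \textbf{total variation} \(|Df|(\X)\in[0,+\infty]\) of \(f\in L^1(\mm)\) is
the infimum of \(\limi_n\int\lip(f_n)\,\d\mm\) over all sequences of locally
Lipschitz functions \(f_n\to f\) in \(L^1(\mm)\), where \(\lip\) denotes the
slope \cite{Mir03}. It is finite exactly when \(f\in{\rm BV}(\X)\). The next
result comes from \cite{AD14,DM14}; see also \cite{NPS22,APS26}.

\begin{theorem}[Total variation via test plans]\label{thm:BV}
For \(f\in L^1(\mm)\), the quantity \(|Df|(\X)\) is the least
\(C\in[0,+\infty]\) such that
\(\int f\,\partial\ppi\,\d\mm\leq C\,\Comp(\ppi)\Lip(\ppi)\) for every
\(\infty\)-test plan \(\ppi\).
\end{theorem}

\subsection{Rearrangement-invariant norms}
By an \textbf{r.i.\ norm} we mean a rearrangement-invariant Banach function
norm \(\|\cdot\|_E\) on \((0,1)\) in the sense of \cite{BS88}, so with the Fatou
property, normalised by \(\|1\|_E=1\). Its associate norm
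\(\|h\|_{E'}\coloneqq\sup\{\int_0^1|gh|:\|g\|_E\leq 1\}\) is again an r.i.\ norm.
For a function \(g\) on a probability space \((\Omega,P)\) we put
\(\|g\|_{E(P)}\coloneqq\|g^*\|_E\), where \(g^*\) is the decreasing
rearrangement. Let \(\mathcal S_N\) be the space of functions on \([0,1)\) that
are constant on the dyadic intervals of length \(2^{-N}\), and let
\(\mathcal S\coloneqq\bigcup_N\mathcal S_N\). We use the following facts from
\cite[Chapter 2]{BS88}.
\begin{itemize}
\item[\(\rm N1)\)] The norm \(\|\cdot\|_{E(P)}\) is monotone and countably
subadditive on non-negative functions. It lies between the norms of
\(L^1(P)\) and \(L^\infty(P)\), and \(\int|gh|\,\d P\leq\|g\|_{E(P)}\|h\|_{E'(P)}\).
\item[\(\rm N2)\)] If \(\tilde P\leq CP\) are probability measures, then
\(\|g\|_{E(\tilde P)}\leq C\|g\|_{E(P)}\). This follows from the
Hardy--Littlewood--P\'olya principle, since
\(\int_0^tg^*=\inf_{a\geq 0}\big(at+\int(|g|-a)^+\,\d P\big)\).
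\item[\(\rm N3)\)] The conditional expectation \(g\mapsto g_N\) onto
\(\mathcal S_N\) is a contraction of \(E\). Consequently
\(\|g\|_E=\lim_N\|g_N\|_E\), and \((\mathcal S_N,\|\cdot\|_{E'})\) is the dual of
\((\mathcal S_N,\|\cdot\|_E)\).
\end{itemize}

We give the set of r.i.\ norms the topology of pointwise convergence on
\(\mathcal S\). All r.i.\ norms are \(1\)-Lipschitz for the supremum norm.
Thus rational-valued functions suffice to define the topology, which is
therefore second countable, and the convergence is uniform on bounded subsets
of each \(\mathcal S_N\). By N3), the map \(E\mapsto\|h\|_{E'}\) is then
continuous for every \(h\in\mathcal S\).

A family of r.i.\ norms is \textbf{analytic} if it is a continuous image of a
Polish space. This covers every family \((E_\lambda)_\lambda\) indexed by a
Borel subset of a Polish space for which \(\lambda\mapsto\|g\|_{E_\lambda}\) is
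Borel for all \(g\in\mathcal S\); see \cite[Section 13]{Kec95}.

\begin{definition}[Uniform chains and regular norms]
Given \(k\geq 1\), we write \(E\leq_kF\) if \(\|\cdot\|_E\leq k\|\cdot\|_F\). A
\textbf{\(k\)-chain} is a family of r.i.\ norms any two of which satisfy
\(E\leq_kF\) or \(F\leq_kE\). A \textbf{uniform chain} is a \(k\)-chain for some
\(k\). An r.i.\ norm \(E\) is \textbf{regular} if bounded functions are dense in
\(E\) or in \(E'\).
\end{definition}

By N3), it is enough to check \(E\leq_kF\) on \(\mathcal S\), so that \(\leq_k\)
is a closed relation. It implies \(F'\leq_kE'\). If bounded functions are
dense in \(E\), then \(\|(g-L)^+\|_{E(P)}\to 0\) as \(L\to\infty\) for every
non-negative \(g\in E(P)\). The norms \(L^p\), \(1\leq p\leq\infty\), are regular
and form a \(1\)-chain.

\subsection{Master test plans}
We write \(G\in E_\loc(\mm)\) if \(G\in E\big(\mm(B)^{-1}\mm|_B\big)\) for every
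ball \(B\) of positive measure. An \textbf{\(E'\)-test plan} is a \(1\)-test plan
\(\ppi\) with \(\ms\in E'(\hat\ppi)\). An \textbf{\(E\)-weak upper gradient} is an
upper gradient along all \(E'\)-test plans. For \(E=L^p\) these are the
notions above. By N2), restrictions of \(E'\)-test plans are \(E'\)-test plans.

\begin{definition}[Master and weakly master plans]
Let \(E\) be an r.i.\ norm.
\begin{itemize}
\item[\(\rm i)\)] A \(1\)-test plan \(\ppi\) is \textbf{\(E\)-master} if, for every
Borel function \(f\), each \(G\in E_\loc(\mm)\) that is an upper gradient of
\(f\) along \(\ppi\) is an \(E\)-weak upper gradient of \(f\).
\item[\(\rm ii)\)] A plan \(\ppi\) is \textbf{weakly \(E\)-master} if the following
holds. Let \(f\) be continuous, and let some function in \(E_\loc(\mm)\) satisfy
\eqref{eq:ug} on every absolutely continuous curve. Then each
\(G\in E_\loc(\mm)\) which satisfies \eqref{eq:ug} on all subarcs of
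\(\ppi\)-a.e.\ curve is an \(E\)-weak upper gradient of \(f\).
\end{itemize}
\end{definition}

We prove existence for the first notion and non-existence for the second,
which is weaker.

\begin{remark}\label{rmk:weak}{\rm
Let \(\X\) be compact, and suppose that an \(E'\)-test plan \(\tilde\ppi\ll\ppi\)
computes the minimal weak upper gradients of Sobolev functions in the manner
of \cite{Pas22}. Then \(\ppi\) is weakly \(E\)-master. Indeed, for \(f,G\) as in
ii) we have \(\int_\gamma G<\infty\) for \(\tilde\ppi\)-a.e.\ \(\gamma\), so that
\(f\circ\gamma\) is absolutely continuous and
\(|(f\circ\gamma)'|\leq G\circ\gamma\,|\dot\gamma|\). Hence \(G\) dominates the
minimal weak upper gradient. Also, countably many \(\sigma\)-finite measures on
absolutely continuous curves are all absolutely continuous with respect to
one plan. So nothing is gained by allowing such families in ii).
\fr}\end{remark}

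\section{Master test plans for all exponents}
\subsection{Master test plans for uniform chains}
The order structure of a chain enters only through the following observation.

\begin{lemma}\label{lem:coinitial}
Every \(k\)-chain \(\mathcal K\) has a countable subset \(\mathcal K_0\) such that
for each \(F\in\mathcal K\) there is \(E\in\mathcal K_0\) with \(E\leq_kF\).
\end{lemma}
\begin{proof}
Let \(\mathcal D\) be a countable dense subset of \(\mathcal K\). If \(\mathcal D\)
does not have the required property, then some \(F_0\in\mathcal K\) satisfies
\(F_0\leq_kE\) for all \(E\in\mathcal D\). As \(\leq_k\) is closed, the same holds
for all \(E\in\mathcal K\), and we take \(\mathcal K_0\coloneqq\{F_0\}\).
\end{proof}

\begin{proposition}\label{prop:countable}
Let \((\X,\sfd,\mm)\) be a metric measure space and \(\mathcal K\) a \(k\)-chain of
regular norms. Then there is a countable family \(\Pi\) of \(1\)-test plans with
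the following property. If \(F\in\mathcal K\) and \(G\in F_\loc(\mm)\) is an upper
gradient of a Borel function \(f\) along every \(F'\)-test plan in \(\Pi\), then
\(G\) is an \(F\)-weak upper gradient of \(f\).
\end{proposition}
\begin{proof}
We first select the plans, and then argue by contradiction.
\step{1} Let \(B_j\) be the ball of radius \(j\) about a fixed point of the
support of \(\mm\). Let \(\mathcal U\) be a countable base of
\(L^1(\mm)\times L^1(\mm)\). Consider the countably many tuples
\(\alpha=(j,M,\eps,U)\), with integers \(j\geq 1\) and \(M\geq 0\), rational
\(\eps>0\), and \(U\in\mathcal U\). A \(1\)-test plan \(\eeta\) is \emph{of type
\((\alpha,E)\)} if it is concentrated on curves contained in \(B_j\) and
\begin{equation}\label{eq:type}
\Comp(\eeta)\leq j,\qquad\big\|(\ms-M)^+\big\|_{E'(\hat\eeta)}\leq\eps,\qquad
\big(\partial\eeta,\Br(\eeta)\big)\in U.
\end{equation}
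Let \(\mathcal K_\alpha\) be the set of \(E\in\mathcal K\) for which such a plan
exists. Apply Lemma \ref{lem:coinitial} to \(\mathcal K_\alpha\), and for each
\(E\) in the resulting countable set choose one plan of type \((\alpha,E)\). Let
\(\Pi\) consist of all the chosen plans. Since \(E\leq_kF\) implies
\(F'\leq_kE'\), for every \(F\in\mathcal K_\alpha\) there is
\(\tilde\eeta\in\Pi\), concentrated on curves in \(B_j\), such that
\begin{equation}\label{eq:selected}
\Comp(\tilde\eeta)\leq j,\qquad
\big\|(\ms-M)^+\big\|_{F'(\hat{\tilde\eeta})}\leq k\eps,\qquad
\big(\partial\tilde\eeta,\Br(\tilde\eeta)\big)\in U.
\end{equation}
In particular, \(\tilde\eeta\) is an \(F'\)-test plan.

\step{2} Let \(F,f,G\) be as in the statement, and suppose that \eqref{eq:ug}
fails with positive probability for an \(F'\)-test plan \(\eeta\). Changing the
sign of \(f\) if necessary and restricting \(\eeta\), we may assume that
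\(f(\gamma_1)-f(\gamma_0)>\int_\gamma G\) for \(\eeta\)-a.e.\ \(\gamma\). Restricting
again, we may assume that \(f\circ\e_0\) and \(f\circ\e_1\) are essentially
bounded and that, for some \(j\geq\Comp(\eeta)\), almost all curves lie in
\(B_j\). Truncating \(f\) preserves upper gradients, so we may also assume that
\(f\) is bounded. Then
\[
\delta\coloneqq\int f\,\partial\eeta\,\d\mm-\int G\,\Br(\eeta)\,\d\mm>0.
\]
Put \(\mu\coloneqq\mm(B_j)^{-1}\mm|_{B_j}\) and \(C\coloneqq j\,\mm(B_j)\). We claim
that there are \(M,\eps\) as in \textsc{Step 1} and \(L>0\) such that
\(\|(\ms-M)^+\|_{F'(\hat\eeta)}\leq\eps\) and
\begin{equation}\label{eq:tail}
CM\big\|(G-L)^+\big\|_{L^1(\mu)}+Ck\eps\big\|(G-L)^+\big\|_{F(\mu)}\leq\delta/2.
\end{equation}
If bounded functions are dense in \(F\), take \(M=0\), any rational
\(\eps>\|\ms\|_{F'(\hat\eeta)}\), and then \(L\) large. If they are dense in \(F'\),
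take first \(\eps\) with \(Ck\eps\|G\|_{F(\mu)}\leq\delta/4\), then \(M\) large, and
finally \(L\) large.

\step{3} The functional
\(\Phi(a,b)\coloneqq\int fa\,\d\mm-\int(G\wedge L)\,b\,\d\mm\) is continuous on
\(L^1(\mm)\times L^1(\mm)\), and it is at least \(\delta\) at
\((\partial\eeta,\Br(\eeta))\). Pick \(U\in\mathcal U\) containing this point on
which \(\Phi>\delta/2\). Then \(\eeta\) is of type \((\alpha,F)\) for
\(\alpha=(j,M,\eps,U)\), so some \(\tilde\eeta\in\Pi\) satisfies
\eqref{eq:selected}. By assumption, \(G\) is an upper gradient of \(f\) along
\(\tilde\eeta\). Integrating \eqref{eq:ug}, we obtain
\[
\frac\delta2<\Phi\big(\partial\tilde\eeta,\Br(\tilde\eeta)\big)
\leq\int(G-L)^+\,\Br(\tilde\eeta)\,\d\mm
\leq\int(G-L)^+\circ\e\;\big(M+(\ms-M)^+\big)\,\d\hat{\tilde\eeta}.
\]
Since \(\e_\#\hat{\tilde\eeta}\leq C\mu\), properties N1) and N2) bound the last
integral by the left-hand side of \eqref{eq:tail}. This is a contradiction.
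\end{proof}

The passage to one plan uses the summation and the subdivision of time
employed in \cite{Pas22}.

\begin{theorem}[Master test plans for uniform chains]\label{thm:chains}
Let \((\X,\sfd,\mm)\) be a metric measure space and \(\mathcal F\) a countable
union of uniform chains of regular norms. Then there is a \(1\)-test plan
\(\ppi\) such that for each \(E\in\mathcal F\) there exists an \(E\)-master
\(E'\)-test plan \(\ppi_E\ll\ppi\). In particular, \(\ppi\) is \(E\)-master for all
\(E\in\mathcal F\). Any countably many given \(1\)-test plans can be required to
be absolutely continuous with respect to \(\ppi\).
\end{theorem}
\begin{proof}
Let \((\eeta^i)_{i\geq 1}\) list the plans that Proposition \ref{prop:countable}
provides for the various chains, the given plans, and one \(1\)-test plan
concentrated on constant curves. With
\({\rm restr}_a^b(\gamma)_t\coloneqq\gamma_{a+t(b-a)}\), set
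\[
\eeta^{i,N}\coloneqq\frac1N\sum_{l=1}^N
\big({\rm restr}_{(l-1)/N}^{l/N}\big)_\#\eeta^i\quad\text{ for }N\geq 1.
\]
We have \(\Comp(\eeta^{i,N})\leq\Comp(\eeta^i)\), and the law of \(\ms\) under
\(\hat\eeta^{i,N}\) is the law of \(\ms/N\) under \(\hat\eeta^i\). By the triangle
inequality, an upper gradient along \(\eeta^{i,N}\) is an upper gradient along
\(\eeta^i\). Put
\(a_i\coloneqq 2^{-i}/\max\{1,\Comp(\eeta^i),\|\ms\|_{L^1(\hat\eeta^i)}\}\). The
normalisation \(\ppi\) of \(\sum_{i,N}2^{-N}a_i\,\eeta^{i,N}\) is then a \(1\)-test
plan, and \(\eeta^i=\eeta^{i,1}\ll\ppi\) for all \(i\).

Given \(E\in\mathcal F\), let \(I\neq\emptyset\) be the set of those \(i\) for which
\(\eeta^i\) is an \(E'\)-test plan. For \(i\in I\), choose
\(N_i\geq 2^i\|\ms\|_{E'(\hat\eeta^i)}\). Let \(\ppi_E\) be the normalisation of
\(\sum_{i\in I}a_i\,\eeta^{i,N_i}\). It has bounded compression and
\(\ppi_E\ll\ppi\). Realise \(\hat\ppi_E\) as a convex combination of the measures
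\(\hat\eeta^{i,N_i}\) on a disjoint union. There \(\ms\) is the sum of its
restrictions to the pieces, and the distribution function of the \(i\)-th
summand is at most that of \(\ms\) under \(\hat\eeta^{i,N_i}\). Hence
\(\|\ms\|_{E'(\hat\ppi_E)}\leq\sum_i2^{-i}\) by N1), so \(\ppi_E\) is an \(E'\)-test
plan. An upper gradient along \(\ppi_E\) is one along every \(\eeta^i\) with
\(i\in I\). Thus \(\ppi_E\) is \(E\)-master by Proposition \ref{prop:countable}.
\end{proof}

\subsection{Curves that are too singular for a given exponent}
The plan \(\ppi\) may charge curves on which \eqref{eq:ug} fails for \(G=|Df|_p\).
We now show that a small perturbation of \(G\) repairs this. For \(1<p<\infty\)
one could appeal to the theory of the \(p\)-modulus \cite{HKST15}; the argument
below covers all exponents. The first lemma adapts a reparametrisation due to
L.\ Ambrosio, S.\ Di Marino, and G.\ Savar\'e \cite{ADMS15}.

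\begin{lemma}\label{lem:reparam}
Let \(p\in[1,\infty]\) and let \(\eeta\) be a \(1\)-test plan with
\(\Br(\eeta)\in L^q(\mm)\). Then every \(p\)-weak upper gradient of a Borel
function \(f\) is an upper gradient of \(f\) along \(\eeta\).
\end{lemma}
\begin{proof}
By restriction, we may assume that the length \(\ell(\gamma)\) of a.e.\ curve
lies in some interval \((0,L]\). Let \(\rho\colon\X\to[0,\infty)\) be a Borel
representative of \(\Br(\eeta)\), and let \(\bar\gamma\) be the arc-length
parametrisation of \(\gamma\). The function
\[
T_\gamma(a)\coloneqq\int_0^a\frac{\d b}{1+\rho(\bar\gamma_b)},\qquad
0\leq a\leq\ell(\gamma),
\]
is Lipschitz, is bounded by \(L\), and has a.e.\ positive derivative. Its
inverse is therefore absolutely continuous. Let
\(\sigma^\gamma\coloneqq\bar\gamma\circ T_\gamma^{-1}\), extended to \(\R\) by the
constant values \(\gamma_0\) and \(\gamma_1\). Its speed is at most
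\(1+\rho\circ\sigma^\gamma\) a.e. For \(\tau\in[0,1]\), the curve
\[
\Psi(\gamma,\tau)_t\coloneqq\sigma^\gamma_{(L+1)t-\tau},\qquad t\in[0,1],
\]
has the same endpoints and the same line integrals as \(\gamma\). The map \(\Psi\)
is Borel, and it remains to check that
\(\tilde\eeta\coloneqq\Psi_\#(\eeta\otimes\mathcal L^1|_{[0,1]})\) is a \(q\)-test
plan. For \(t\in[0,1]\) and \(A\subseteq\X\) Borel, integration in \(\tau\) gives
\[
(\e_t)_\#\tilde\eeta(A)\leq(\e_0)_\#\eeta(A)+(\e_1)_\#\eeta(A)
+\int\!\!\!\int_\gamma\frac{\chi_A}{1+\rho}\,\d\eeta(\gamma)
\leq\big(2\,\Comp(\eeta)+1\big)\,\mm(A).
\]
So \(\tilde\eeta\) has bounded compression. Its speed is at most
\((L+1)(1+\rho\circ\e)\), which belongs to \(L^q(\hat{\tilde\eeta})\) because
\(\rho\in L^q(\mm)\).
\end{proof}

The next proof is a separation argument of the kind used in the duality
between modulus and plans \cite{ADMS15} and in the Maurey--Nikishin
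factorisation theorems.

\begin{lemma}\label{lem:Fuglede}
Let \(p\in[1,\infty]\), let \(\ppi\) be a \(1\)-test plan, and let \(G\) be a
\(p\)-weak upper gradient of \(f\). Then there is a non-negative
\(H\in L^p(\mm)\) such that \(G+\eps H\) is an upper gradient of \(f\) along \(\ppi\)
for every \(\eps>0\).
\end{lemma}
\begin{proof}
We may restrict \(\ppi\) to the Borel set of curves on which \eqref{eq:ug}
fails, there being nothing to prove if this set is negligible. It then
suffices to find \(H\) with \(\int_\gamma H=+\infty\) for \(\ppi\)-a.e.\ \(\gamma\).
Fix \(n\geq 1\). Consider the weakly\(^*\) compact convex set
\[
Q\coloneqq\Big\{\varphi\in L^\infty(\ppi)\;\Big|\;0\leq\varphi\leq 1,\;
\int\varphi\,\d\ppi\geq 2^{-n}\Big\}
\]
and the convex set \(\mathcal H\) of bounded Borel functions \(H\geq 0\) with
\(\|H\|_{L^p(\mm)}\leq 2^{-n}\). For \(H\in\mathcal H\), the functional
\(J_H(\varphi)\coloneqq\int\varphi(\gamma)\int_\gamma H\,\d\ppi(\gamma)\) is
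weakly\(^*\) continuous.

If \(\varphi\in Q\), then the normalisation of \(\varphi\ppi\) is a \(1\)-test plan
along which \eqref{eq:ug} fails. By Lemma \ref{lem:reparam} its barycenter is
not in \(L^q(\mm)\), so \(J_H(\varphi)>1\) for some \(H\in\mathcal H\). By
compactness there are \(H^1,\ldots,H^N\in\mathcal H\) with \(\max_iJ_{H^i}>1\) on
\(Q\). Separating the image of \(Q\) under \((J_{H^1},\ldots,J_{H^N})\) from
\((-\infty,1]^N\), we find a convex combination \(H_n\in\mathcal H\) of the \(H^i\)
with \(J_{H_n}>1\) on \(Q\). The indicator function of
\(\{\gamma:\int_\gamma H_n\leq 1\}\) thus cannot belong to \(Q\), which means that
this set has measure less than \(2^{-n}\). By the Borel--Cantelli lemma,
\(H\coloneqq\sum_nH_n\) has the required property.
\end{proof}

\subsection{Existence of a plan for all exponents}
We can now prove our main existence result.

\begin{theorem}[One plan for all exponents]\label{thm:main}
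Let \((\X,\sfd,\mm)\) be a metric measure space. Then there exists a \(1\)-test
plan \(\ppi\) for which the following statements hold.
\begin{itemize}
\item[\(\rm i)\)] For every \(p\in[1,\infty]\) and every Borel function \(f\), the
set of \(p\)-weak upper gradients of \(f\) in \(L^p(\mm)\) is the closure of
\[
{\rm G}_p(f)\coloneqq\big\{G\in L^p(\mm)\;\big|\;
G\text{ is an upper gradient of }f\text{ along }\ppi\big\}.
\]
In particular, \(f\in L^p(\mm)\) belongs to \(W^{1,p}(\X)\) if and only if
\({\rm G}_p(f)\neq\emptyset\). In this case \(|Df|_p\) is the essential infimum of
\({\rm G}_p(f)\), and its norm is the infimum of the norms of the elements of
\({\rm G}_p(f)\).
\item[\(\rm ii)\)] For every \(p\in[1,\infty]\) there is a \(q\)-test plan
\(\ppi_q\ll\ppi\) such that \(G\in L^p_\loc(\mm)\) is a \(p\)-weak upper gradient of
a Borel function \(f\) if and only if it is an upper gradient of \(f\) along
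\(\ppi_q\).
\item[\(\rm iii)\)] For every \(f\in L^1(\mm)\), the total variation
\(|Df|(\X)\in[0,+\infty]\) is the infimum of \(\limi_n\|G_n\|_{L^1(\mm)}\) over all
sequences of Borel functions \(G_n\geq 0\) such that
\begin{equation}\label{eq:BV}
\big|f(\gamma_1)-f(\gamma_0)\big|\leq\limi_{n\to\infty}\int_\gamma G_n
\quad\text{ for }\ppi\text{-a.e.\ }\gamma.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
For rational \(a,b>0\), consider the \(\infty\)-test plans with \(\Comp\leq a\) and
\(\Lip\leq b\). Choose a countable subfamily \(\Pi_{a,b}\) whose boundaries are
\(L^1(\mm)\)-dense among the boundaries of all these plans. Apply Theorem
\ref{thm:chains} to the \(1\)-chain \(\{L^p:1\leq p\leq\infty\}\), requiring all
plans in all the families \(\Pi_{a,b}\) to be absolutely continuous with
respect to \(\ppi\). This gives ii).

By ii), every element of \({\rm G}_p(f)\) is a \(p\)-weak upper gradient, and so
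is every element of its closure. The opposite inclusion is Lemma
\ref{lem:Fuglede}. This proves i).

For iii) we argue as in \cite{NPS22}. Let \(f_n\to f\) in \(L^1(\mm)\) be locally
Lipschitz. Pass to a subsequence which converges \(\mm\)-a.e.\ and realises
\(\limi_n\int\lip(f_n)\,\d\mm\). Then \(G_n\coloneqq\lip(f_n)\) satisfies
\eqref{eq:BV}, so the infimum is at most \(|Df|(\X)\). Conversely, let
\eqref{eq:BV} hold with \(C\coloneqq\limi_n\|G_n\|_{L^1(\mm)}<\infty\). Fatou's
lemma gives \(\int f\,\partial\eeta\,\d\mm\leq Cab\) for all \(\eeta\in\Pi_{a,b}\).
Since \(|\partial\eeta|\leq a\), dominated convergence extends this bound to all
\(\infty\)-test plans with \(\Comp\leq a\) and \(\Lip\leq b\). As \(a,b\) are
arbitrary, Theorem \ref{thm:BV} yields \(|Df|(\X)\leq C\).
\end{proof}

In view of Remark \ref{rmk:derivative}, item ii) for one fixed
\(p\in(1,\infty)\) recovers the existence theorems of \cite{Pas22,GN22}.

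\begin{remark}{\rm
One cannot ask \(\ppi\) to be a \(q_0\)-test plan for any prescribed \(q_0>1\). We
may assume \(q_0<\infty\); let \(p_0\) be its conjugate. In \cite{DMS15} a weight
on \(\R\) is constructed for which the non-constant curves have zero
\(p_0\)-modulus, while \(|Df|_p=|f'|\) for compactly supported Lipschitz \(f\) and
\(p>p_0\). All \(q_0\)-test plans on this space are concentrated on constant
curves, so none of them satisfies i).
\fr}\end{remark}

The selection also restricts the way in which weak upper gradients can depend
on the exponent.

\begin{corollary}
For every metric measure space there is a countable set \(P\) such that the
following holds for all \(p\in(1,\infty]\setminus P\). A function
\(G\in L^p_\loc(\mm)\) is a \(p\)-weak upper gradient of a Borel function \(f\) as
soon as it is a \(\tilde p\)-weak upper gradient of \(f\) for all \(\tilde p<p\).
In particular, if \(\mm\) is finite, then
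\(|Df|_p=\sup_{\tilde p<p}|Df|_{\tilde p}\) for all \(f\in W^{1,p}(\X)\).
\end{corollary}
\begin{proof}
Let \(\Pi\) be given by Proposition \ref{prop:countable} for the Lebesgue norms.
For \(\eeta\in\Pi\), let \(p_\eeta\) be the infimum of those \(p\) for which
\(\eeta\) is a \(q\)-test plan, and put \(P\coloneqq\{p_\eeta:\eeta\in\Pi\}\). If
\(p\notin P\), then each \(q\)-test plan in \(\Pi\) is a \(\tilde q\)-test plan for
some \(\tilde q>q\), and the first claim follows. For the second, apply the
first to \(G\coloneqq\sup_{\tilde p<p}|Df|_{\tilde p}\leq|Df|_p\).
\end{proof}

\section{Families of norms with a common master test plan}
\subsection{A space modelled on the binary tree}
Let \(S\) be the set of finite binary words, \(|s|\) the length of \(s\in S\), and
\(S^+\coloneqq S\setminus\{\emptyset\}\). For \(\theta\in 2^\N\) we denote by
\(\theta_n\) the word formed by the first \(n\geq 0\) digits of \(\theta\). For
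\(n\geq 1\), the word \(\theta_n^*\) is \(\theta_n\) with its last digit changed.
Let \(\T\coloneqq\R/\mathbb Z\), identified with \([0,1)\). In this subsection
\[
\X\coloneqq[0,2]\times\T^{S^+}\ni z=(z_s)_{s\in S},
\]
and \(\mm\) is the product of the normalised Lebesgue measures. Infinite
products were used in \cite{ACDM15} to produce non-separable Sobolev spaces.
Here the distance will single out one direction for each branch \(\theta\), and
a function \(f_\theta\) will have its full slope only in that direction.

\begin{proposition}\label{prop:tree}
For \(s\in S^+\), let \(g_s,h_s\in\mathcal S\) be non-negative with
\(\int_0^1g_sh_s=1\). Put
\[
K_\theta(z)\coloneqq\sum_{n\geq 1}g_{\theta_n^*}(z_{\theta_n^*}),\qquad
R_\theta(z)\coloneqq\sum_{n\geq 1}h_{\theta_n}(z_{\theta_n}),
\]
and assume that \(\int K_\theta\,\d\mm\leq 1/16\) and
\(\int R_\theta\,\d\mm\leq 1/16\) for all \(\theta\in 2^\N\). Then there is a
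geodesic distance \(\sfd\) on \(\X\), inducing the product topology, with the
following property. For every plan \(\ppi\) there is \(\theta\in 2^\N\) such that
\(\ppi\) is not weakly \(E\)-master for any r.i.\ norm \(E\) with
\(K_\theta\in E(\mm)\) and \(R_\theta\in E'(\mm)\).
\end{proposition}
\begin{proof}
The proof has five steps.
\step{1} We define the distance. For \(u\in\R^S\), set
\(c_s(u)\coloneqq u_s-u_{s0}-u_{s1}\) and
\[
\|u\|_n\coloneqq 2\sum_{|s|<n}|c_s(u)|+\sum_{|s|=n}|u_s|,\qquad
\|u\|\coloneqq\sup_{n\geq 0}\|u\|_n\in[0,+\infty].
\]
Then \(\|\cdot\|\) is symmetric, homogeneous, and subadditive, and
\begin{equation}\label{eq:norm}
\sup_s|u_s|\leq\|u\|\leq 4\sum_s|u_s|.
\end{equation}
For \(s\in S^+\), put \(\tau_s\coloneqq 4^{-|s|}\) and
\(\delta_s\coloneqq\tau_s(1+\int_0^1h_s)\leq 2\tau_s\), so that
\(\sum_s\delta_s<\infty\). We introduce the coordinates
\[
y_\emptyset\coloneqq z_\emptyset\in[0,2],\qquad
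y_s\coloneqq\tau_s\int_0^{z_s}(1+h_s)\in\R/\delta_s\mathbb Z.
\]
Each map \(z_s\mapsto y_s\) is a piecewise affine homeomorphism. Call
\(u\in\R^S\) a \emph{displacement} from \(z\) to \(z'\) if
\(y_\emptyset(z')=y_\emptyset(z)+u_\emptyset\) and \(y_s(z')=y_s(z)+u_s\) modulo
\(\delta_s\) for all \(s\in S^+\). Let \(\sfd(z,z')\) be the infimum of \(\|u\|\) over
these displacements. By \eqref{eq:norm} and \(\sum_s\delta_s<\infty\), this is a
distance that induces the product topology, and each \(y_s\) is \(1\)-Lipschitz.
The path \(t\mapsto y(z)+tu\), \(t\in[0,1]\), has length at most \(\|u\|\). So
\((\X,\sfd)\) is a compact length space, and hence geodesic.

\step{2} Let \(\gamma\) be an absolutely continuous curve. The functions
\(y_s\circ\gamma\) lift to absolutely continuous real functions, whose
derivatives we denote by \(u_s(t)\). We claim that
\begin{equation}\label{eq:velocity}
\|u(t)\|\leq|\dot\gamma_t|\quad\text{ for a.e.\ }t.
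\end{equation}
Fix \(n\) and a time \(t<1\) at which \(|\dot\gamma_t|\) and all \(u_s(t)\) exist. For
small \(\eps>0\), choose a displacement \(u^\eps\) from \(\gamma_t\) to
\(\gamma_{t+\eps}\) with
\(\|u^\eps\|\leq\sfd(\gamma_t,\gamma_{t+\eps})+\eps^2\). If \(0<|s|\leq n\) and
\(\eps\) is small enough, then \(u_s^\eps\) and the increment of the lift of
\(y_s\circ\gamma\) are both less than \(\delta_s/2\) in absolute value, so they
coincide. They also coincide for \(s=\emptyset\). Therefore
\(\|u(t)\|_n=\lim_{\eps\searrow 0}\|u^\eps\|_n/\eps\leq|\dot\gamma_t|\), which
proves \eqref{eq:velocity}.

Let \(V_s(\gamma)\coloneqq\int_0^1|u_s(t)|\,\d t\). This is the length of
\(y_s\circ\gamma\), hence a Borel function of \(\gamma\). By \eqref{eq:velocity},
\begin{equation}\label{eq:levels}
\sum_{|s|=n}V_s(\gamma)\leq\ell(\gamma)\quad\text{ for every }n.
\end{equation}

\step{3} We define the functions \(f_\theta\). For \(s\in S^+\), put
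\(\kappa_s\coloneqq(1+\int_0^1h_s)/(1+\int_0^1g_s)\leq 2\). Since
\(\int_0^1g_sh_s=1\), the function \((1-\kappa_sg_s)(1+h_s)\) has zero mean. Thus
\[
H_s(z)\coloneqq\tau_s\int_0^{z_s}(1-\kappa_sg_s)(1+h_s)
\]
is well defined and continuous on \(\X\), with \(|H_s|\leq 2\delta_s\). It is a
piecewise affine function of \(y_s\), of slope \(1-\kappa_sg_s(z_s)\). Given
\(\theta\), the functions
\(f_\theta^n\coloneqq y_\emptyset-\sum_{j=1}^nH_{\theta_j^*}\) converge uniformly
to a continuous function \(f_\theta\). Along an absolutely continuous curve
\(\gamma\), the chain rule and \eqref{eq:norm} give
\[
\big|(f_\theta^n\circ\gamma)'(t)\big|\leq\big|A_n(u(t))\big|
+2K_\theta(\gamma_t)\,\|u(t)\|\quad\text{ for a.e.\ }t,
\]
where
\[
A_n(u)\coloneqq u_\emptyset-\sum_{j=1}^nu_{\theta_j^*}
=\sum_{j=0}^{n-1}c_{\theta_j}(u)+u_{\theta_n}.
\]
The second expression shows that \(|A_n(u)|\leq\|u\|\) and that
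\(|A_n(u)|\leq\frac12\|u\|+|u_{\theta_n}|\). We integrate, use
\eqref{eq:velocity}, and let \(n\to\infty\). The first bound shows that
\(1+2K_\theta\) satisfies \eqref{eq:ug} for \(f_\theta\) on every absolutely
continuous curve. With \(G_\theta\coloneqq\frac12+2K_\theta\), the second gives
\begin{equation}\label{eq:half}
\big|f_\theta(\gamma_b)-f_\theta(\gamma_a)\big|\leq
\int_a^bG_\theta(\gamma_t)\,|\dot\gamma_t|\,\d t
+\limi_{n\to\infty}V_{\theta_n}(\gamma)\quad\text{ for }0\leq a<b\leq 1.
\end{equation}

\step{4} Let \(\ppi\) be any plan, and let \(\beta\) be the uniform Bernoulli
measure on \(2^\N\). By \eqref{eq:levels}, every absolutely continuous curve
satisfies
\[
\int\sum_{n\geq 1}V_{\theta_n}(\gamma)\,\d\beta(\theta)
\leq\sum_{n\geq 1}2^{-n}\ell(\gamma)<\infty.
\]
By Fubini's theorem we can fix \(\theta\) such that \(V_{\theta_n}(\gamma)\to 0\)
for \(\ppi\)-a.e.\ \(\gamma\). By \eqref{eq:half}, the pair \(f_\theta,G_\theta\)
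satisfies \eqref{eq:ug} on all subarcs of \(\ppi\)-a.e.\ curve.

\step{5} Let \(K_\theta\in E(\mm)\) and \(R_\theta\in E'(\mm)\). Then \(1+2K_\theta\)
and \(G_\theta\) belong to \(E_\loc(\mm)\). It remains to show that \(G_\theta\) is
not an \(E\)-weak upper gradient of \(f_\theta\). For \(z\in\X\) with
\(z_\emptyset\leq 1\), let \(\gamma^z\) be the curve whose coordinates at time \(t\)
are
\[
z_\emptyset+t,\qquad z_{\theta_n}+t/\tau_{\theta_n}\;\;(n\geq 1),\qquad
z_s\;\;\text{for all other }s.
\]
Let \(\eeta\) be the image of \(2\,\mm|_{\{z_\emptyset\leq 1\}}\) under the
continuous map \(z\mapsto\gamma^z\). Then
\((\e_t)_\#\eeta=2\,\mm|_{\{t\leq z_\emptyset\leq t+1\}}\).

Let \(v\in\R^S\) be the indicator function of \(\{\theta_n:n\geq 0\}\). All
\(c_s(v)\) vanish, so \(\|v\|=1\). A displacement from \(\gamma^z_a\) to
\(\gamma^z_b\) is obtained from \((b-a)v\) by adding
\(\int_a^bh_{\theta_n}\big((\gamma^z_t)_{\theta_n}\big)\,\d t\) to the coordinate
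\(\theta_n\), for each \(n\geq 1\). By \eqref{eq:norm},
\[
\sfd(\gamma^z_a,\gamma^z_b)\leq\int_a^b1+4R_\theta(\gamma^z_t)\,\d t.
\]
Thus \(\eeta\) is a plan with \(\ms\leq 1+4R_\theta\circ\e\), and it is an
\(E'\)-test plan by N2).

The coordinates \(\theta_n^*\) are constant along \(\gamma^z\), so
\(f_\theta(\gamma_1)-f_\theta(\gamma_0)=1\) for \(\eeta\)-a.e.\ \(\gamma\). On the
other hand, \(K_\theta\) and \(R_\theta\) depend on disjoint sets of coordinates,
and neither depends on \(z_\emptyset\). Hence
\[
\int\!\!\!\int_\gamma G_\theta\,\d\eeta(\gamma)\leq
\int\Big(\frac12+2K_\theta\Big)(1+4R_\theta)\,\d\mm
\leq\Big(\frac12+\frac18\Big)\Big(1+\frac14\Big)<1.
\]
So \(G_\theta\) is not an upper gradient of \(f_\theta\) along \(\eeta\).
\end{proof}

\subsection{Characterisation of the families with a common plan}
We now show that Theorem \ref{thm:chains} has a converse. The Cantor scheme in
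the proof is the standard one from the theory of open colourings;
cf.\ \cite{Fen93,Far98}.

\begin{theorem}[Families with a common master test plan]\label{thm:dichotomy}
For an analytic family \(\mathcal F\) of regular r.i.\ norms, the following are
equivalent.
\begin{itemize}
\item[\(\rm i)\)] \(\mathcal F\) is a countable union of uniform chains.
\item[\(\rm ii)\)] Every metric measure space carries a \(1\)-test plan that is
\(E\)-master for all \(E\in\mathcal F\).
\item[\(\rm iii)\)] Every compact geodesic metric measure space carries a plan
that is weakly \(E\)-master for all \(E\in\mathcal F\).
\end{itemize}
The implication from \(\rm iii)\) to \(\rm i)\) does not require regularity.
\end{theorem}
\begin{proof}
Theorem \ref{thm:chains} shows that i) implies ii), and ii) clearly implies
iii). Assume that i) fails. We construct a space that violates iii).
\step{1} Let \(\lambda\mapsto E_\lambda\) be a continuous map of a complete
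separable metric space \(\Lambda\) onto \(\mathcal F\). Call \(A\subseteq\Lambda\)
\emph{small} if \(\{E_\lambda:\lambda\in A\}\) is a countable union of uniform
chains. By the Lindel\"of property, the union \(O\) of all small open sets is
small. Hence \(Y\coloneqq\Lambda\setminus O\) is closed and non-empty. No
non-empty relatively open subset of \(Y\) is small. Indeed, if \(W\) is open and
\(W\cap Y\) is small, then \(W\subseteq(W\cap Y)\cup O\) is small, whence
\(W\subseteq O\).

\step{2} Put \(\eps_n\coloneqq 2^{-n-4}\) and \(W_\emptyset\coloneqq Y\). Suppose
that a non-empty relatively open set \(W_s\subseteq Y\) has been defined, with
\(|s|=n-1\). The norms indexed by \(W_s\) do not form a \(k\)-chain for
\(k\coloneqq 2\eps_n^{-2}\). So there are \(\lambda_0,\lambda_1\in W_s\) such that
neither of the corresponding norms is \(\leq_k\) the other. After scaling, we
obtain non-negative \(g_{s0},g_{s1}\in\mathcal S\) with
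\[
\|g_{si}\|_{E_{\lambda_i}}=2/\eps_n,\qquad
\|g_{si}\|_{E_{\lambda_{1-i}}}<\eps_n\qquad\text{ for }i=0,1.
\]
By N3), there are non-negative \(h_{si}\in\mathcal S\) with
\(\int_0^1g_{si}h_{si}=1\) and \(\|h_{si}\|_{E'_{\lambda_i}}=\eps_n/2\). By
continuity, \(\lambda_i\) has a relatively open neighbourhood
\(W_{si}\subseteq Y\), of diameter at most \(2^{-n}\) and with closure contained
in \(W_s\), such that
\begin{equation}\label{eq:scheme}
\|h_{si}\|_{E'_\lambda}<\eps_n,\qquad\|g_{s(1-i)}\|_{E_\lambda}<\eps_n
\qquad\text{ for all }\lambda\in W_{si}.
\end{equation}
This defines \(g_s\), \(h_s\), and \(W_s\) for all \(s\in S^+\).

\step{3} Given \(\theta\in 2^\N\), completeness provides a point
\(\lambda\in\bigcap_nW_{\theta_n}\). For \(E\coloneqq E_\lambda\), property N1) and
\eqref{eq:scheme} give
\[
\|K_\theta\|_{E(\mm)}\leq\sum_{n\geq 1}\eps_n=\frac1{16},\qquad
\|R_\theta\|_{E'(\mm)}\leq\frac1{16}.
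\]
The same bounds hold in \(L^1(\mm)\), so Proposition \ref{prop:tree} applies. On
the space it provides, every plan fails to be weakly \(E\)-master for some
\(E\in\mathcal F\).
\end{proof}

For \(p\in(1,\infty)\) and \(r\in[1,\infty]\), we use the Lorentz norm
\[
\|g\|_{p,r}\coloneqq(r/p)^{1/r}\,
\Big\|t^{1/p-1}\int_0^tg^*\Big\|_{L^r((0,1),\d t/t)},
\]
with prefactor \(1\) when \(r=\infty\). It is regular: bounded functions are
dense in \(L^{p,r}\) if \(r<\infty\), and in the associate space \(L^{q,1}\) if
\(r=\infty\) \cite[Chapter 4]{BS88}.

\begin{corollary}[Lorentz spaces]\label{cor:Lorentz}
For fixed \(r\in[1,\infty]\), every metric measure space carries a \(1\)-test
plan that is \(L^{p,r}\)-master for all \(p\in(1,\infty)\). By contrast, for each
non-empty open set \(\Lambda\subseteq(1,\infty)^2\) there is a compact geodesic
metric measure space on which no plan is weakly \(L^{p,r}\)-master for all
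\((p,r)\in\Lambda\).
\end{corollary}
\begin{proof}
If \(p<\tilde p\), then
\(\|g\|_{p,r}\leq(\tilde p/p)^{1/r}\|g\|_{\tilde p,r}\). So
\(\{L^{p,r}:1<p\leq n\}\) is an \(n\)-chain, and Theorem \ref{thm:chains} gives the
first claim.

The map \((p,r)\mapsto L^{p,r}\) is continuous on \(\Lambda\), and the closure of a
\(k\)-chain is a \(k\)-chain. If the second claim were false, Theorem
\ref{thm:dichotomy} and Baire's theorem would therefore give an open rectangle
whose norms form a \(k\)-chain. Take \((p,r)\) and \((\tilde p,\tilde r)\) in it,
with \(p<\tilde p\) and \(r<\tilde r\). Since
\(L^{p,r}\not\subseteq L^{\tilde p,\tilde r}\), we must have
\(L^{p,r}\leq_kL^{\tilde p,\tilde r}\). Letting \(\tilde p\searrow p\), we obtain
\(L^{p,\tilde r}\subseteq L^{p,r}\), which is false.
\end{proof}

\subsection{A norm with no master test plan}
A single norm is a uniform chain. The last result thus shows that regularity
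cannot be omitted from Theorem \ref{thm:chains}, and that the existence theorem
of \cite{Pas22} does not extend to all r.i.\ norms even one at a time.

\begin{theorem}[Non-existence for a single norm]\label{thm:single}
There exist an r.i.\ norm \(E\) and a compact geodesic metric measure space on
which no plan is weakly \(E\)-master.
\end{theorem}
\begin{proof}
For \(j\geq 3\), let \(\varphi_j\coloneqq 2^{j^2}\chi_{[0,4^{-j^2})}\in\mathcal S\).
Then
\[
\int_0^1\varphi_i\varphi_j=2^{-|i^2-j^2|},\qquad
\sum_{j\geq 3}\int_0^1\varphi_j=\sum_{j\geq 3}2^{-j^2}<\frac1{16}.
\]
Fix a bijection \(j\colon S^+\to\{3,4,\ldots\}\) and set
\(g_s=h_s\coloneqq\varphi_{j(s)}\). The assumptions of Proposition
\ref{prop:tree} hold. The weights
\(w_\theta\coloneqq 1+\sum_{n\geq 1}h_{\theta_n}\) are non-increasing on \((0,1)\)
and have integral at most \(2\). Hence
\[
\|g\|_E\coloneqq c\,\sup_{\theta\in 2^\N}\int_0^1g^*w_\theta
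\]
is an r.i.\ norm for a suitable normalising constant \(c>0\). It suffices to
show that \(K_\theta\in E(\mm)\) and \(R_\theta\in E'(\mm)\) for every \(\theta\).

We use that \(h\mapsto\int_0^1h^*w\) is countably subadditive on non-negative
functions whenever \(w\geq 0\) is non-increasing. First, for every \(g\in E\),
\[
\int_0^1g^*R_\theta^*\leq\sum_{n\geq 1}\int_0^1g^*h_{\theta_n}\leq\|g\|_E/c,
\]
so \(R_\theta\in E'(\mm)\). Next, let \(\vartheta\in 2^\N\). The equality
\(\theta_n^*=\vartheta_l\) can hold only if \(n=l\) is the first position at which
\(\theta\) and \(\vartheta\) differ. Therefore
\[
\int_0^1K_\theta^*\,w_\vartheta\leq\sum_{n\geq 1}\int_0^1g_{\theta_n^*}w_\vartheta
\leq\frac1{16}+1+\sum_{i\neq j}2^{-|i^2-j^2|}
\leq 2+2\sum_{j\geq 3}j\,2^{-(2j-1)}.
\]
This bound is finite and independent of \(\vartheta\), so \(K_\theta\in E(\mm)\).
\end{proof}

The following question is not settled by the results above.

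\begin{problem}
Which non-regular r.i.\ norms admit a master test plan on every metric measure
space?
\end{problem}

\end{document}
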